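# A short proof of the local Aronson–Bénilan estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local Aronson–Bénilan estimate of Lu, Ni, Vázquez and Villani for the porous medium equation on manifolds, with smaller constants. The Li–Yau cutoff argument is replaced by comparison with one explicit barrier, which is weighted by the pressure. This barrier does not need the Li–Yau parameter $\alpha>1$. It therefore also gives the endpoint $\alpha=1$: a local lower bound for the Laplacian of the pressure in every dimension.

## 1. Introduction

Let $(M^n,g)$ be a complete Riemannian manifold, $B=B(O,R)$ a geodesic ball, and $r=d(O,\cdot)$. Assume that
$$\operatorname{Ric}\ge -k\ \text{ on } B,\qquad k=(n-1)K^2,\quad K\ge 0 .$$
Let $u$ be a positive smooth solution of $u_t=\Delta u^m$ on $B\times[0,T]$. Except in Section 4, $m>1$. Put
$$\sigma=m-1,\qquad v=\frac m\sigma\,u^{\sigma},\qquad V=\sup_{B\times[0,T]}|v|,\qquad \kappa=\frac{n}{n\sigma+2},\qquad a=\sigma\kappa .$$
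We assume $V<\infty$. The pressure $v$ satisfies
$$v_t=\sigma v\Delta v+|\nabla v|^2. \tag{1}$$

### Known results

Aronson and Bénilan [AB] proved $\Delta v\ge-\kappa/t$ for solutions on all of $\mathbb R^n$. The main theorem of Lu, Ni, Vázquez and Villani is the following local substitute.

**Theorem A** ([LNVV], Theorem 3.1 of the arXiv version). *For every $\alpha>1$, on $B(O,R/2)\times(0,T]$,*
$$\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\le a\alpha^2\Big(\frac1t+C_3K^2V+(C_1'+C_2)\frac{V}{R^2}\Big),$$
*with constants depending only on $m,n,\alpha$ and $KR$. Acceptable values are*
$$C_1'=40\sigma\big(n+2+(n-1)KR\big),\qquad C_2=\frac{200\,a\alpha^2m^2}{\alpha-1},\qquad C_3=\frac{\sigma(n-1)}{\alpha-1}.$$

The simplest proofs I know are the original one and that of Huang, Huang and Li [HHL], who halved $C_3$ in the limit $R\to\infty$. Both follow Li and Yau [LY]. They compute the evolution of $|\nabla v|^2/v$ and $v_t/v$ by a quotient rule and combine the results. They then multiply by $t$ and a cutoff function, and solve a quadratic inequality at a maximum point.

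Huang and Shen [HS] and Hao and Wang [HW] localize by Moser iteration instead. This needs a Sobolev inequality, and the constants also depend on a positive lower bound for $v$. Qian and Zhang [QZ] recorded the evolution identities in the form used below and applied them to solutions on the whole manifold.

All the local estimates just cited need $\alpha>1$. The case $\alpha=1$ is a local lower bound for $\Delta v$ itself. It is discussed in [LNVV, §2], where a result of Vázquez for $n=1$ is reported, with the remark that its method fails for $n>1$.

### What is new

Set
$$b=\Big(\frac{2R}{R^2-r^2}\Big)^2,\qquad N=n+6+(n-1)KR .$$

**Theorem 1.** *The following hold on all of $B\times(0,T]$.*

*(a) The Laplacian of the pressure satisfies*
$$-\Delta v\le \frac{\kappa}{t}+2kV+2\kappa\,(\sigma N+16m^2)\,Vb .$$

*(b) For every $\alpha>1$,*
$$\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\le a\alpha^2\left(\frac1t+\frac{\sigma kV}{2(\alpha-1)}+2\Big(\sigma N+\frac{8a\alpha^2m^2}{\alpha-1}\Big)Vb\right).$$

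**Part (b) contains Theorem A with its stated constants.** On $B(O,R/2)$ we have $2b\le 128/(9R^2)<15/R^2$. Since $15(n+6)\le40(n+2)$, we have $15\sigma N\le C_1'$. The factor $200$ in $C_2$ becomes $120$, and $C_3$ is halved.

**Part (a) gives the inequality of Theorem A with constants independent of $\alpha$.** Indeed, by (1), for every $\alpha\ge1$ we have on $B(O,R/2)\times(0,T]$
$$\frac{|\nabla v|^2}{v}-\alpha\frac{v_t}{v}\le-\alpha\sigma\Delta v\le a\alpha\Big(\frac1t+\frac{2k}{\kappa}V+15(\sigma N+16m^2)\frac V{R^2}\Big).$$
To my knowledge, (a) is new for $n>1$, even in Euclidean space.

The idea is as follows. The operator governing $\Delta v$ is
$$L=\partial_t-\sigma v\Delta-2m\langle\nabla v,\nabla\,\cdot\,\rangle .$$
Its drift has no a priori bound, so localizing creates an error proportional to $|\nabla v|$. The Li–Yau method takes $\alpha>1$ to produce a term $|\nabla v|^2$ that absorbs this error. But the equation already supplies such a term, because (1) says
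$$L(-v)=(2m-1)|\nabla v|^2\ge|\nabla v|^2. \tag{2}$$
So it suffices to multiply a standard barrier by $2V-v$.

Barriers that blow up at the boundary go back to Keller [K] and Osserman [O]. Using a function of the solution to create a good gradient term is Bernstein's classical device, and pressure-dependent weights occur in the Aronson–Bénilan estimates of [BPS]. Qian and Zhang [QZ] used the identity in (2) to cancel the curvature term in a global estimate for fast diffusion. The new step here is to use (2) to localize.

The only geometric inputs are Bochner's formula and the Laplacian comparison theorem, $\Delta r\le(n-1)(1/r+K)$, with Calabi's treatment of the cut locus [C].

## 2. The barrier

Write $b=\rho^{-2}$ with $\rho=(R^2-r^2)/(2R)$. Off the cut locus of $O$,
$$|\nabla\rho|=r/R<1,\qquad 0<2\rho\le R,\qquad -\Delta\rho\le\frac{n+(n-1)KR}{R}.$$
Hence
$$|\nabla b|\le2b^{3/2},\qquad \Delta b=\big(6|\nabla\rho|^2-2\rho\Delta\rho\big)b^2\le Nb^2. \tag{3}$$

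**Lemma.** *Let $\mu\ge0$, and let $G$ be a smooth function on $B\times[0,T]$ such that*
$$LG\le-G^2-\mu G\,\frac{|\nabla v|^2}{V}\qquad\text{wherever } G>0. \tag{4}$$
*Then*
$$G\le \frac1t+2\lambda Vb,\qquad\text{where }\ \lambda=\sigma N+\frac{16m^2}{1+\mu}.$$

*Proof.* Let $h=\lambda(2V-v)b$, so that $\lambda Vb\le h\le2\lambda Vb$. Write $q=|\nabla v|$.

*Step 1: $h$ is a supersolution.* By (2) and the product rule,
$$\lambda^{-1}Lh=(2m-1)bq^2-\sigma v(2V-v)\Delta b-\big(2m(2V-v)-2\sigma v\big)\langle\nabla v,\nabla b\rangle .$$
Here $0<v(2V-v)\le V^2$ and $0<2m(2V-v)-2\sigma v\le4mV$. By (3) and the AM–GM inequality,
$$\lambda^{-1}Lh\ \ge\ bq^2-\sigma NV^2b^2-8mVqb^{3/2}\ \ge\ -\mu bq^2-\lambda V^2b^2 .$$
Since $\lambda Vb\le h$, this gives
$$Lh\ge-h^2-\mu h\,q^2/V. \tag{5}$$

*Step 2: comparison.* We may assume that $G$ is bounded: work on $B(O,R')$ with $R'<R$ and the same $V$, then let $R'\uparrow R$. Thus $G-1/t-h\to-\infty$ as $t\to0$ or $r\to R$. If this function is positive somewhere, it has a positive maximum at some $(x_0,t_0)\in B\times(0,T]$. There $G>1/t+h$, so (4) and (5) give
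$$0\le L\Big(G-\frac1t-h\Big)\le-G^2+\frac1{t^2}+h^2-\mu(G-h)\frac{q^2}{V}<0,$$
a contradiction.

If $x_0$ is a cut point of $O$, we use Calabi's device. Let $O_s$ be the point at small distance $s>0$ from $O$ on a minimizing geodesic to $x_0$, and replace $r$ by $\tilde r=s+d(O_s,\cdot)$. This function is smooth near $x_0$, and $\tilde r\ge r$ with equality at $x_0$. Since $h$ increases with $r$, the point $(x_0,t_0)$ remains a local maximum. The comparison bound for $\Delta\tilde r(x_0)$ is worse by only $O(s)$. The strict inequality $|\nabla\rho|<1$ absorbs this loss, so (3) holds at $x_0$ for small $s$, and the same contradiction follows. $\square$

## 3. Proof of Theorem 1

Take the Laplacian of (1). By Bochner's formula and $|\nabla^2v|^2\ge(\Delta v)^2/n$,
$$L(\Delta v)=\sigma(\Delta v)^2+2|\nabla^2v|^2+2\operatorname{Ric}(\nabla v,\nabla v)\ \ge\ \frac{(\Delta v)^2}{\kappa}-2k|\nabla v|^2 . \tag{6}$$
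This is the computation of Aronson and Bénilan, with the curvature term added. Parts (a) and (b) are independent applications of the Lemma.

**(a)** Let $G=-\big(\Delta v+2k(V-v)\big)/\kappa$. By (2) and (6), $LG\le-(\Delta v/\kappa)^2$. Where $G>0$ we have $-\Delta v/\kappa\ge G>0$, so $LG\le-G^2$. The Lemma with $\mu=0$ gives (a).

**(b)** Let $y=|\nabla v|^2/v$ and $z=v_t/v$, so that $z=\sigma\Delta v+y$. Differentiate this relation in $t$, using $v_t=vz$:
$$z_t=\sigma\Delta(vz)+\frac2v\langle\nabla v,\nabla(vz)\rangle-yz=\sigma v\Delta z+2m\langle\nabla v,\nabla z\rangle+(\sigma\Delta v+y)z .$$
That is,
$$Lz=z^2 . \tag{7}$$

Put $\varepsilon=\alpha-1$, $A=a\alpha^2$ and $F=y-\alpha z$. Then $F=-\sigma\Delta v-\varepsilon z$ and $F+\varepsilon y=-\alpha\sigma\Delta v$. So (6) and (7) give
$$LF\le-\frac{(F+\varepsilon y)^2}{A}+2\sigma kVy .$$
Let $c=\sigma kV/(2\varepsilon)$, $Y=\varepsilon y/A$ and $G=F/A-c$. Since $(c+Y)^2\ge4cY$, wherever $G>0$ we have
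$$LG\le-(G+c+Y)^2+4cY\le-G^2-2GY .$$
As $y\ge|\nabla v|^2/V$, condition (4) holds with $\mu=2\varepsilon/A$. The Lemma gives (b), because $16m^2/(1+\mu)\le8m^2A/\varepsilon$. $\square$

This completes the proof of Theorem 1, and hence of Theorem A.

**Remark.** The correction of order $V/R^2$ in (a) is necessary. On the Euclidean ball $B(0,R)$, the stationary solution $u=(2R+x_1)^{1/m}$ satisfies
$$-\Delta v(0)=\frac{\sigma v(0)}{4m^2R^2}\ge\frac{\sigma V}{6m^2R^2}$$
for all time.

## 4. The fast diffusion counterpart

This section is not needed for Theorem A. It shows that the same comparison gives the companion result [LNVV, Theorem 4.1].

Let $\max(0,1-2/n)<m<1$. Now $\sigma$, $v$ and $a$ are negative, while $\sigma v$ and $\kappa$ are positive. Formulas (6) and (7) still hold. For $0<\alpha<1$, put $\beta=1-\alpha$ and $\gamma=-a$. As in [LNVV], let $\epsilon_1,\epsilon_2>0$ be such that
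$$D:=\beta+\gamma-\beta\epsilon_2^2>0,\qquad C:=1+\gamma\beta-\frac{\beta(1+\gamma+\epsilon_1)^2}{D}>0 .$$
Set $A=\gamma\alpha^2/C$ and $c=|\sigma|kV\sqrt C/(\beta\epsilon_2)$. If $K=0$, we also allow $\epsilon_2=0$, with $c=0$.

**Theorem 2.** *On $B\times(0,T]$,*
$$\alpha\frac{v_t}{v}-\frac{|\nabla v|^2}{v}\le A\left(\frac1t+c+\Big(|\sigma|N+\frac{2m^2\gamma\alpha^2}{\beta\epsilon_1}\Big)Vb\right).$$

The estimate of [LNVV] is stated on $B(O,R/2)$ with the same $A$ and $c$. Its last term is
$$\Big(40|\sigma|\big(n+2+(n-1)KR\big)+\frac{800\,m^2\gamma\alpha^2}{\beta\epsilon_1}\Big)\frac{V}{R^2}.$$
Since $b<8/R^2$ on that ball, Theorem 2 implies it.

*Proof.* Let $X=\alpha z-y=\sigma\Delta v-\beta z$ and $w=-y\ge|\nabla v|^2/V$. Then $\alpha\sigma\Delta v=X-\beta w$ and $\alpha z=X-w$. By (6) and (7),
$$LX\le-\frac{(X-\beta w)^2+\gamma\beta(X-w)^2}{\gamma\alpha^2}+2|\sigma|kVw .$$
We complete the square as in [LNVV]. The numerator equals
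$$CX^2+2\beta\epsilon_1Xw+\beta^2\epsilon_2^2w^2+\frac\beta D\big((1+\gamma+\epsilon_1)X-Dw\big)^2 .$$
Put $G=X/A-c$, $\mu=2\beta\epsilon_1/(\gamma\alpha^2)$ and $Y=\beta\epsilon_2w/(A\sqrt C)$. Wherever $G>0$,
$$LG\le-(G+c)^2-\mu(G+c)w-Y^2+2cY\le-G^2-\mu Gw .$$
So (4) holds.

Since $\mu>0$, an unweighted barrier suffices. Let $h=(|\sigma|N+4m^2/\mu)Vb$. By (3) and AM–GM,
$$Lh\ge-h\big(|\sigma|NVb+4m|\nabla v|\sqrt b\,\big)\ge-h^2-\mu h\,|\nabla v|^2/V .$$
This is (5). Step 2 of the Lemma applies unchanged because $\sigma v>0$. It gives $G\le1/t+h$, which is the claim. $\square$
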